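\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\st}[1]{\|#1\|_{st}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qbdt}[thm]{Sharp Bounded Distance Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sharp Bounded Distance Theorem]{A Sharp Quantitative Bounded Distance Theorem\\ for $\Z^n$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\Z^n$ act properly and cocompactly on a length space, with asymptotic volume $\omega$, and let $\rho$ be the covering radius of an orbit. We prove that on this orbit the distance exceeds the stable norm by at most $2n\rho+2^n\lfloor n/2\rfloor!\,\lceil n/2\rceil!\,\omega\rho^{n+1}$, and that neither coefficient can be lowered. The bound of Cerocchi and Sambusetti had degree $n+4$ in the asymptotic volume. We determine the largest possible difference, up to an absolute factor, for all values of $n,\rho,\omega$. In terms of the diameter $D$ of the quotient, we show that the best bound of the form $C_n\,\omega D^{n+1}$ has $C_n=n!\,2^{-n+o(n)}$.

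\section{Introduction}

Let $\Gamma\cong\Z^n$, $n\ge1$, act by isometries on a length space $(X,d)$. Fix $x_0\in X$, write $\Gamma$ additively, and put $|\gamma|=d(x_0,\gamma.x_0)$. We always assume that the sets $\{\gamma:|\gamma|\le R\}$ are finite, and that the {\em covering radius} and the {\em codiameter}
$$\rho=\sup_{x\in X}d(x,\Gamma.x_0),\qquad D=\sup_{x,y\in X}d(x,\Gamma.y)$$
are finite. Note that $\rho\le D\le2\rho$. Typical examples are the $\Z^n$-coverings of finite metric graphs and of closed Riemannian or Finsler manifolds.

The {\em stable norm} $\st\gamma=\lim_k|k\gamma|/k\le|\gamma|$ extends to a norm on $\Gamma\otimes\R$ which does not depend on $x_0$, and $|\gamma|/\st\gamma\to1$ at infinity, cp. \cite[\S8.5]{BBI}. The {\em asymptotic volume} is therefore
$$\omega=\lim_{R\to\infty}R^{-n}\,\#\{\gamma:|\gamma|<R\}=\Vol B_{st}(1),$$
where $B_{st}(R)$ is the closed stable ball and $\Gamma$ has covolume $1$. We study
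$$\gap=\sup_{\gamma\in\Gamma}\big(d(x_0,\gamma.x_0)-\st\gamma\big).$$

The finiteness of the gap is the Bounded Distance Theorem, which goes back to Burago \cite{Bur}; see \cite{AL} for a recent account. Cerocchi and Sambusetti \cite{CS} made it quantitative. For $\omega\le\Omega$ and codiameter at most $D$ they obtained
\begin{equation}\label{old}
\gap\le c(n,D,\Omega)\le2^{n^2+6n+10}\,n^2\,(n!)^{n+2}\,D\,(\Omega D^n+1)^{n+4},
\end{equation}
and they showed that none of the three parameters can be omitted. To our knowledge, (\ref{old}) has not been improved. (A bound free of $\Omega$, for suitable finite covers of tori, is stated in \cite{KS}, but an error in its proof is explained in \cite{Zam}.) The purpose of this note is to find the optimal estimate. Set
$$v=n!\,\omega\rho^n,\qquad\kappa_n=2^n\Big/\binom n{\lfloor n/2\rfloor}\sim\sqrt{\pi n/2}.$$
The number $v$ is scale invariant, and we will see that $v\ge1$.

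\begin{qbdt}\label{main}
For every action as above,
\begin{equation}\label{new}
\gap\le(2n+\kappa_nv)\,\rho=2n\rho+2^n\,\lfloor n/2\rfloor!\,\lceil n/2\rceil!\;\omega\,\rho^{n+1}.
\end{equation}
Moreover, if $v<3/2$ then $\gap\le24\,n\,(v-1)\,\rho$.
\end{qbdt}

Since $\kappa_n\le n+1$, one can take $c(n,D,\Omega)=(3n+1)\,n!\,\Omega D^{n+1}$ in (\ref{old}). To express the sharpness of (\ref{new}), let $G_n(v)$ be the supremum of $\gap/\rho$ over all $\Z^n$-actions with $n!\,\omega\rho^n\le v$.

\begin{thm}\label{sharp}
For all $n\ge1$ and $v\ge1$,
$$\max\big\{\kappa_nv-2n-5,\;2n(1-1/v)\big\}\le G_n(v)\le\kappa_nv+2n,$$
and $G_n(v)$ lies between two absolute positive multiples of $\sqrt n\,(v-1)+n(1-1/v)$.
\end{thm}

Thus $\kappa_n$ is the best coefficient of $v$ in every rank. Taking $v$ large and then $n\to\infty$, we also see that $2n$ cannot be replaced by $\lambda n$ with $\lambda<2$.

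If only the codiameter is given, there is a further exponential gain:

\begin{thm}\label{diam}
Let $C_n$ be the least constant such that $\gap\le C_n\,\omega D^{n+1}$ for all $\Z^n$-actions. Then
$$C_n=n!\;2^{-n+o(n)}.$$
The optimal function $c(n,D,\Omega)$ in (\ref{old}) equals $n!\,2^{-n+o(n)}\,\Omega D^{n+1}$, uniformly in the range $n!\,\Omega D^n\ge2^{n+1}$.
\end{thm}

Little is left out by this range, since every action has $n!\,\omega D^n\ge2^{n-o(n)}$; see Remark \ref{margulis}, which also improves the Abelian Margulis' Lemma of \cite{CS}. We do not determine the exact value of $C_n$, and our bound for the term $o(n)$ comes from Ramsey's theorem.

Theorem \ref{main} is proved in Section \S2. As in \cite{Bur} and \cite{CS}, we cut a long path by a Borsuk--Ulam argument. However, we use no Lipschitz map to $\R^n$: we replace the path by a chain of orbit points, so that each cut can be rounded in either direction at no cost. The rounding error is then corrected in a finite quotient of $\Gamma$, as in Gomory's group relaxation of integer programs \cite{Gom}. The whole cost of this correction is controlled by the volume of a single polytope.

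In Section \S3 we prove the upper bound of Theorem \ref{diam}. There we use the short paths between {\em all} pairs of points of the quotient to find large sections of the stable ball. We then show that a large gap produces a lattice of rank $n+1$ with a thin unit ball. (A qualitative appearance of higher rank under collapse is used in \cite{Zam}.) The lower bounds are given by the examples of Section \S4.

\section{The Sharp Bounded Distance Theorem}

Fix $r>\rho$, and put $S=\{s\in\Gamma:|s|\le2r\}$ and $v_r=n!\,\omega r^n$. Let $\mathsf c:[0,\ell]\to X$ be a path from $x_0$ to $g.x_0$, parametrized by arclength. Subdividing finely, we find $0=t_0\le\dots\le t_{m+1}=\ell$ and $g_0=0,g_1,\dots,g_m=g$ in $\Gamma$ with
$$\mathsf c([t_i,t_{i+1}])\subset B(g_i.x_0,r).$$
We call this a {\em chain} along $\mathsf c$. For $1\le i\le m$ the point $\mathsf c(t_i)$ is within $r$ of both $g_{i-1}.x_0$ and $g_i.x_0$. Hence $s_i=g_i-g_{i-1}\in S$, and $S$ generates $\Gamma$.

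The first lemma is a variant of the Burago--Perelman lemma used in \cite{CS}. It is essentially the dyadic case of a theorem of Stromquist and Woodall \cite{SW}, and follows by iterating the Hobby--Rice argument \cite{HR}.

\begin{lem}\label{cut}
Let $F$ be a continuous path in $\R^{n+1}$, and let $j\ge0$. There are $n$ subarcs of $F$, possibly reduced to points, whose increments add up to $2^{-j}$ times the increment of $F$.
\end{lem}

\textbf{Proof.} The case $j=0$ is trivial. Given $n$ arcs for $j$, place them end to end by translations, to form a path defined on $[0,1]$. For $y$ in the unit sphere of $\R^{n+2}$, cut $[0,1]$ into consecutive intervals of lengths $y_1^2,\dots,y_{n+2}^2$, and add the corresponding increments with the signs of the $y_i$. This defines a continuous odd map $S^{n+1}\to\R^{n+1}$, which has a zero by the Borsuk--Ulam theorem. The $n+1$ cuts then divide our arcs into at most $2n+1$ pieces, forming two families with the same total increment. One of the families has at most $n$ pieces. $\Box$

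\begin{prop}\label{approx}
Let $\gamma\in\Gamma$ and $\varepsilon>0$. There exist $\gamma_0\in\Gamma$, linearly independent $b_1,\dots,b_n\in S$ and $\theta_1,\dots,\theta_n\in[0,1)$ such that $\gamma=\gamma_0+\sum\theta_ib_i$ and
$$\Big|\gamma_0+\sum_{i\in I}b_i\Big|\le\st\gamma+2nr+\varepsilon\qquad\text{for every }I\subset\{i:\theta_i>0\}.$$
\end{prop}

\textbf{Proof.} For large $j$ there is a path $\mathsf c$ from $x_0$ to $(2^j\gamma).x_0$ of length $\ell\le2^j(\st\gamma+\varepsilon)$. Take a chain along $\mathsf c$, and let $F$ be the polygonal path in $(\Gamma\otimes\R)\times\R$ with successive vertices
$$(g_0,t_0),\ (g_0,t_1),\ (g_1,t_1),\ (g_1,t_2),\ \dots,\ (g_m,t_m),\ (g_m,t_{m+1}).$$
Every point of $F$ has the form $(g+\theta s,t)$, where $g\in\Gamma$, $s\in S$, $\theta\in[0,1]$, and $\mathsf c(t)$ is within $r$ of both $g.x_0$ and $(g+s).x_0$. If a subarc runs from $(g+\theta s,t)$ to $(g'+\theta's',t')$, the triangle inequality gives
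$$|g'-g+\sigma's'-\sigma s|\le t'-t+2r\qquad\text{for all }\sigma,\sigma'\in\{0,1\}.$$
Sum over the $n$ arcs of Lemma \ref{cut}, whose total increment is $(\gamma,2^{-j}\ell)$. As $S=-S$, we obtain $\gamma'\in\Gamma$ and $u_1,\dots,u_{2n}\in S$ such that
$$\Big|\gamma'+\sum\sigma_iu_i\Big|\le2^{-j}\ell+2nr\qquad\text{for all }\sigma\in\{0,1\}^{2n},$$
and such that the polytope $\{\theta\in[0,1]^{2n}:\gamma'+\sum\theta_iu_i=\gamma\}$ is nonempty. At a vertex $\theta$ of this polytope, the $u_i$ with $0<\theta_i<1$ are linearly independent. Complete them to $n$ independent elements of $S$, giving coefficient $0$ to the new ones, and put $\gamma_0=\gamma'+\sum_{\theta_i=1}u_i$. $\Box$

\begin{lem}\label{finite}
If $\Lambda\subset\Gamma$ has finite index $\Delta$, every class modulo $\Lambda$ contains a sum of at most $\Delta/2$ elements of $S$.
\end{lem}

\textbf{Proof.} Adjoin elements of $S$ to $\Lambda$ one at a time, until $\Gamma$ is reached, with successive indices $q_i\ge2$. The $i$-th element is needed with a coefficient of absolute value at most $q_i/2$, and $\sum q_i\le\prod q_i=\Delta$. $\Box$

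\medskip
In what follows, $\E$ denotes the average over independent uniform signs $\epsilon_i=\pm1$.

\begin{lem}\label{volume}
Let $b_1,\dots,b_n\in\Gamma$ generate a subgroup of finite index $\Delta$. Let $x=\sum x_ib_i$ with $x_i\in\R$, and put $\|x\|_1=\sum|x_i|$. Then
$$\frac{n!}{2^n}\Vol\conv(\pm b_1,\dots,\pm b_n,\pm x)=\Delta\,f(x),$$
where
$$f(x)=\E\max\Big(1,\Big|\sum_{i=1}^n\epsilon_ix_i\Big|\Big)=\E\Big|\epsilon_0+\sum_{i=1}^n\epsilon_ix_i\Big|\ge\frac{1+\|x\|_1}{\kappa_n}.$$
In particular, if $b_i\in S$ and $\st x\le2r$, then $\Delta f(x)\le v_r$.
\end{lem}

\textbf{Proof.} Let $C=\conv(\pm b_i)$, which has volume $2^n\Delta/n!$. Our polytope is the union of $\conv(C,x)$ and $\conv(C,-x)$. These two sets meet only in $C$: if $y=(1-t)c+tx=(1-t')c'-t'x$ with $c,c'\in C$ and $t,t'>0$, then $(t+t')y=t'(1-t)c+t(1-t')c'$, so $y\in C$.

The set $\conv(C,x)$ is obtained by adding to $C$ a pyramid over each facet visible from $x$. The pyramid over the facet with sign vector $\epsilon$ has volume $\frac\Delta{n!}(\sum\epsilon_ix_i-1)$. Summing over these facets, for $x$ and for $-x$, gives the first formula. The two expressions for $f$ agree because $\max(1,|a|)=\frac12(|a+1|+|a-1|)$.

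The function $y\mapsto\E|\sum_{i=0}^n\epsilon_iy_i|$ is a norm on $\R^{n+1}$, invariant under permutations and sign changes. By convexity it is at least $\frac{\|y\|_1}{n+1}\E|\sum_{i=0}^n\epsilon_i|$. We conclude by the classical formula
\begin{equation}\label{walk}
\E\Big|\sum_{i=0}^n\epsilon_i\Big|=\frac{n+1}{2^n}\binom n{\lfloor n/2\rfloor}=\frac{n+1}{\kappa_n}.
\end{equation}
For the last assertion, the polytope lies in $B_{st}(2r)$, whose volume is $2^nv_r/n!$. $\Box$

\medskip
Taking $x=0$ and $r\to\rho$ gives $v\ge1$. Note also that $f$ is convex and even in each variable, hence nondecreasing in each $|x_i|$.

\subsection{Proof of inequality (\ref{new})}
Write $\gamma=\gamma_0+\eta$, with $\eta=\sum\theta_ib_i\in\Gamma$, as in Proposition \ref{approx}. Let $\Delta$ be the index of $\Lambda=\langle b_1,\dots,b_n\rangle$. By Lemma \ref{finite}, $\eta$ is congruent modulo $\Lambda$ to a sum $\delta=\sum\delta_ib_i$ of $J\le\Delta/2$ elements of $S$. Thus $\delta_i\equiv\theta_i$ modulo $1$.

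Let $[\delta_i]$ be $\delta_i$ rounded {\em towards zero}, and let $I=\{i:\theta_i>0,\ \delta_i<0\}$. Then $\delta_i-[\delta_i]$ equals $\theta_i-1$ for $i\in I$, and $\theta_i$ otherwise. Therefore
$$\gamma=\Big(\gamma_0+\sum_{i\in I}b_i\Big)+\delta-\sum_i[\delta_i]\,b_i,$$
and consequently
$$|\gamma|\le\st\gamma+2nr+\varepsilon+2r\,(J+\|\delta\|_1).$$
By Lemma \ref{volume},
$$J+\|\delta\|_1\le\frac\Delta2\,\max_{s\in S}\,(1+\|s\|_1)\le\frac{\kappa_nv_r}2.$$
Letting $\varepsilon\to0$ and $r\to\rho$, we get (\ref{new}). $\Box$

\subsection{End of the proof of Theorem \ref{main}}
Suppose that $v<3/2$. Choose $r>\rho$ with $v_r<3/2$, and rescale so that $2r=1$. Take independent $b_1,\dots,b_n\in S$. By Lemma \ref{volume} they form a basis of $\Gamma$. Since $f(2b_i)=2$ and $f(b_i+b_k)=3/2$ for $i\ne k$, the monotonicity of $f$ gives $S=\{0,\pm b_1,\dots,\pm b_n\}$.

Let $s,s'\in S\setminus\{0\}$ with $s+s'\ne0$, and let $\lambda=\st{s+s'}\le2$. Lemma \ref{volume}, applied to $x=(s+s')/\lambda$, gives $v_r\ge\frac12+\frac1\lambda$. Hence
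\begin{equation}\label{two}
|s+s'|\ge\frac2{2v_r-1}\ge2-w,\qquad\text{where }w=4(v_r-1).
\end{equation}

Take a chain along a path $\mathsf c$ of length $\ell$ from $x_0$ to $(2^j\gamma).x_0$. Whenever $g_i=g_k$ with $i<k$, delete the $g$'s and $t$'s with indices $i+1,\dots,k$. In the end the $g_i$ are distinct, and $\mathsf c(t_i)$ is still within $r$ of $g_{i-1}.x_0$ and $g_i.x_0$. So
$$|s_i+\dots+s_k|\le t_k-t_i+1\qquad(1\le i\le k\le m).$$
Put $\tau_i=t_{i+1}-t_i$ for $1\le i<m$, and $\tau_m=1$. Then $\sum\tau_i\le\ell+1$, and (\ref{two}) gives $\tau_i\ge1-w$. It follows that
$$|s_i+\dots+s_k|\le\tau_i+\dots+\tau_k+w,\qquad\theta\le\theta\tau_i+w\quad(0\le\theta\le1).$$

Apply Lemma \ref{cut} to the polygonal path with edges $(s_i,\tau_i)$. Each of the $n$ arcs consists of a block of whole edges and at most two partial edges $\theta(s_i,\tau_i)$. The vectors $\theta s_i$ of all the partial edges add up to an element $\eta\in\Gamma$, and $|\eta|\le\|\eta\|_1\le\sum\theta$. Hence $|\gamma|\le2^{-j}(\ell+1)+3nw$.

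Letting $j\to\infty$ and $2^{-j}\ell\to\st\gamma$, we obtain $\gap\le3nw=24n(v_r-1)r$. This last bound is homogeneous, and we let $r\to\rho$. $\Box$

\section{Codiameter and asymptotic volume}

All the information that we need about the codiameter is carried by a finite graph. For $q\ge2$, take a bouquet of $n$ oriented circles $\alpha_1,\dots,\alpha_n$ of length $2$, based at $o$. Divide each circle into $q$ equal edges, and join every two distinct vertices by an additional edge of length $1$, called a {\em chord}. Denote this graph by $Y=Y(n,q)$, and put $H=H_1(Y,\Z)$. The {\em mass} of a real cycle $h=\sum h_e\,e$ is $\M(h)=\sum|h_e|\operatorname{length}(e)$.

The chords issuing from $o$ form a spanning tree. The associated basis $h_1,\dots,h_m$ of $H$ consists of loops at $o$ of length at most $3$, and $n<m\le(nq)^2$. Let $|\cdot|_2$ be the Euclidean norm for which this basis is orthonormal. The coordinates of a cycle are its coefficients on the edges outside the tree, so
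\begin{equation}\label{eucl}
|h|_2\le\tfrac q2\,\M(h).
\end{equation}

Let $\pi:H\to\Lambda$ be a surjective homomorphism onto a free abelian group. We denote by $\|\cdot\|_\pi$ the quotient norm of $\M$ on $\Lambda\otimes\R$, and by $K_\pi$ its ball {\em of radius $2$}. For a rational subspace $W$ of dimension $k$, we put $\nu_\pi(W)=k!\Vol(K_\pi\cap W)$, where $\Lambda\cap W$ has covolume $1$. We write $\nu(\pi)=\nu_\pi(\Lambda\otimes\R)$, which is $1$ if $\Lambda=0$.

We will use two results of Rogers and Shephard \cite{RS1,RS2}. If $A$ is a $p$-dimensional simplex, $K$ a $k$-dimensional convex body and $W$ a subspace, then
\begin{align}
\Vol(A-A)&=\binom{2p}p\Vol(A),\label{rs1}\\
\Vol(K\cap W)\,\Vol(K/W)&\le\binom k{\dim W}\Vol(K),\label{rs2}
\end{align}
where $K/W$ is the projection of $K$ along $W$.

\begin{lem}\label{section}
For every $\beta\in(1,4)$ there exist $q$ and $n_0$ with the following property. For any $n$ and $\pi$, if $n_0$ of the vectors $\pi(\alpha_i)$ are linearly independent, then $\nu_\pi(W)\ge\beta^{\dim W}$ for some nonzero rational subspace $W$.
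\end{lem}

\textbf{Proof.} Choose $p$ and $q$ so large that
\begin{equation}\label{choice}
\frac12\Big(\frac4{1+10/\sqrt p}\Big)^{p^2}\ge\beta^{p^2},\qquad
\frac1{(2p+1)^3}\Big(\frac4{1+2/q}\Big)^{2p}\ge\beta^{2p},
\end{equation}
and put $t=p+1$. We may assume that the vectors $b_i=\pi(\alpha_i)$, $i\le n_0$, are independent. We may also assume that $\nu_\pi(W)<4^{\dim W}$ for all $W\ne0$, since otherwise we are done.

For $0\le x\le q$, let $\sigma_i(x)$ be the chain formed by the first $x$ edges of $\alpha_i$. For $i<j$ and $z=(x,y)\in\{0,\dots,q\}^2$, let $\chi_{ij}(z)$ be the chord from the end of $\sigma_i(x)$ to the end of $\sigma_j(y)$, or $0$ if both ends are $o$. Define
$$a_{ij}(z)=\pi\big(\sigma_i(x)+\chi_{ij}(z)-\sigma_j(y)\big)\in\Lambda.$$
Then $\|a_{ij}(z)\|_\pi\le5$, and:
\begin{itemize}
\item[(a)] $a_{ij}(q,y)=a_{ij}(0,y)+b_i$ and $a_{ij}(x,q)=a_{ij}(x,0)-b_j$;
\item[(b)] $\|a_{ij}(z)-a_{ij}(z')\|_\pi\le2+4/q$ if $z,z'$ differ by at most $1$ in each coordinate;
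\item[(c)] $\|\sum x_{ij}a_{ij}(z)\|_\pi\le\sum|x_{ij}|$ for any real matrix $(x_{ij})$ with zero row and column sums, since the chains $\sigma_i,\sigma_j$ cancel.
\end{itemize}

Colour each increasing tuple of at most $4t$ indices by the space of linear relations among all the vectors $a_{ij}(z)$ with $i<j$ in the tuple. We claim that the number of colours is bounded in terms of $t$ and $q$. Indeed, let $W$ be the span of these vectors and $k=\dim W$. If $k$ of them have determinant $\Delta$ in a basis of $\Lambda\cap W$, then $2^k(2/5)^k|\Delta|\le\nu_\pi(W)<4^k$, so the integer $\Delta$ satisfies $|\Delta|<5^k$. By Cramer's rule, their coordinates in a basis extracted from them lie in a fixed finite set. This proves the claim.

If $n_0$ is large enough, Ramsey's theorem gives $4t$ indices among which any two increasing tuples of the same length have the same colour. Rename these indices $1,\dots,4t$, keeping their order. Thus:
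\begin{itemize}
\item[$(*)$] a linear relation among the $a_{ij}(z)$ remains true when its indices are moved within $\{1,\dots,4t\}$ by an increasing map.
\end{itemize}
Let $I=\{1,3,\dots,2t-1\}$ and $J=\{2t+1,2t+3,\dots,4t-1\}$.

\smallskip
{\em Case 1: $a_{13}(z)-a_{23}(z)-a_{14}(z)+a_{24}(z)\ne0$ for some $z$.} Fix this $z$. The vectors $a_{ij}=a_{ij}(z)$, $(i,j)\in I\times J$, are linearly independent. Indeed, suppose that a relation involves $a_{ij}$. Replace $i$ by $i+1$, or $j$ by $j+1$, or both, and take the alternating sum of the four relations. This gives $a_{ij}-a_{i+1,j}-a_{i,j+1}+a_{i+1,j+1}=0$, which is impossible by $(*)$.

Let $W$ be the space of the sums $\sum x_{ij}a_{ij}$ in which the $t\times t$ matrix has zero row and column sums. Such a matrix is determined by its upper left $p\times p$ block $x$. So $k=\dim W=p^2$, and integer blocks give vectors of $\Lambda$. By (c), the norm of the vector with block $x$ is at most $\|x\|_1+R(x)$, where
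$$R(x)=2\sum_i\Big|\sum_jx_{ij}\Big|+\sum_j\Big|\sum_ix_{ij}\Big|.$$
If $x$ is uniform in the unit $\ell_1$-ball of $\R^k$, its coordinates are uncorrelated, with mean zero and variance $2/((k+1)(k+2))\le2/p^4$. The mean of $R$ is thus at most $3p\sqrt{2p}/p^2<5/\sqrt p$. Hence at least half of this ball, whose volume is $2^k/k!$, has $\|\cdot\|_\pi\le1+10/\sqrt p$. As $K_\pi$ has radius $2$, we get
$$\nu_\pi(W)\ge\frac12\Big(\frac4{1+10/\sqrt p}\Big)^k\ge\beta^k.$$

\smallskip
{\em Case 2: $a_{13}(z)-a_{23}(z)-a_{14}(z)+a_{24}(z)=0$ for all $z$.} Choose linear forms $\phi,\psi$ with $\phi(b_1-b_2)=\psi(b_4-b_3)=1$, and put
$$\Phi(z)=\big(\phi(a_{13}(z)-a_{23}(z)),\ \psi(a_{13}(z)-a_{14}(z))\big)\in\R^2.$$
Cut each unit square of the grid by a diagonal, and extend $\Phi$ affinely on each triangle. By (a), $\Phi(q,y)=\Phi(0,y)+(1,0)$ and $\Phi(x,q)=\Phi(x,0)+(0,1)$. So $\Phi$ induces a map of degree one between tori, and some triangle has a nondegenerate image. One side $zz'$ of this triangle has an image which is neither horizontal nor vertical. The vectors $s_{ij}=a_{ij}(z)-a_{ij}(z')$ then satisfy
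\begin{equation}\label{distinct}
s_{13}\ne s_{23},\qquad s_{13}\ne s_{14}.
\end{equation}

By $(*)$ and the assumption of this case, all the mixed differences of the array $(s_{ij})_{I\times J}$ vanish. Hence $s_{ij}=u_i+u'_j$ on $I\times J$, for suitable $u_i,u'_j\in\Lambda$. Fix $i_0\in I$ and $j_0\in J$, and consider the $2p$ vectors
$$u_i-u_{i_0}=s_{ij_0}-s_{i_0j_0}\quad(i\ne i_0),\qquad u'_j-u'_{j_0}=s_{i_0j}-s_{i_0j_0}\quad(j\ne j_0).$$
They are linearly independent. Indeed, from a relation involving $i\ne i_0$ we would get $s_{ij_0}=s_{i+1,j_0}$, by replacing $i$ by $i+1$ and subtracting. This contradicts (\ref{distinct}) and $(*)$, and the same argument applies to $j$.

Let $W$ be their span, and let $A=\conv(u_i)$ and $A'=\conv(u'_j)$. By (b), $(1+2/q)K_\pi$ contains all the vectors $\frac12(s_{ij}-s_{i'j'})$. It therefore contains their convex hull $\frac12(A-A)+\frac12(A'-A')$. Using (\ref{rs1}), the bound $\binom{2p}p\ge4^p/(2p+1)$ and (\ref{choice}), we find
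$$\nu_\pi(W)\ge\frac{(2p)!}{(1+2/q)^{2p}\,4^p}\bigg(\frac1{p!}\binom{2p}p\bigg)^2=\frac{\binom{2p}p^3}{(1+2/q)^{2p}\,4^p}\ge\beta^{2p}.\quad\Box$$

\begin{prop}\label{iso}
For every $\beta\in(1,4)$ there exist $q$ and $c>0$ such that, for any $n$ and any $\pi:H\to\Lambda$ for which the $\pi(\alpha_i)$ span a subspace of codimension at most $1$,
$$\nu(\pi)\ge c\,\beta^{\operatorname{rank}\Lambda}.$$
\end{prop}

\textbf{Proof.} Take $q,n_0$ from Lemma \ref{section} and $c=\beta^{-n_0}$. We argue by induction on $k=\operatorname{rank}\Lambda$. The vectors $\pi(h_i)$ generate $\Lambda$ and have norm at most $3$, so $\nu(\pi)\ge(4/3)^k\ge1$. This settles the case $k\le n_0$.

If $k>n_0$, let $W$ be given by Lemma \ref{section}. The induced map $\pi':H\to\Lambda/(\Lambda\cap W)$ satisfies the hypothesis, and $K_{\pi'}=K_\pi/W$. By (\ref{rs2}),
$$\nu(\pi)\ge\nu_\pi(W)\,\nu(\pi')\ge\beta^{\dim W}\cdot c\,\beta^{k-\dim W}.\quad\Box$$

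\subsection{Proof of Theorem \ref{diam}, upper bound}\label{upper}
Fix $\beta\in(1,4)$, and let $q,c$ be as in Proposition \ref{iso}. We will show that
\begin{equation}\label{goal}
D<1\quad\Longrightarrow\quad\gap\le27\,q^5c^{-1}\,n^6\,(2/\beta)^n\,n!\,\omega.
\end{equation}
By scaling, this gives $\limsup(C_n/n!)^{1/n}\le2/\beta$, and we then let $\beta\to4$.

Choose $r$ with $D<r<1$, and define $S$ as in Section \S2. Choose $b_1,\dots,b_n\in S$ with determinant of maximal absolute value. Every element of $S$ then has coordinates in $[-1,1]$ in this basis. Join $x_0$ to $b_i.x_0$ by a path of length at most $2$, and divide it into $q$ arcs of equal length. This assigns a point $\hat y\in X$ to each vertex $y$ of $Y$, with $\hat o=x_0$.

Label each oriented edge $e=yy'$ by an element $g_e\in\Gamma$ such that
$$d(\hat y,g_e.\hat y')\le\operatorname{length}(e),$$
the opposite edge having the opposite label. On $\alpha_i$ we take all labels $0$ except the last one, which is $b_i$. For the chords, labels exist because $D<1$. Summing labels defines $\pi:H\to\Gamma$ with $\pi(\alpha_i)=b_i$. Let $\Lambda=\pi(H)$ and $\Delta=[\Gamma:\Lambda]$.

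If $h$ is a loop at $y$, then $d(\hat y,\pi(h).\hat y)$ is at most the length of $h$. In particular $|\pi(h_i)|\le3$. Since every real cycle is a positive combination of simple loops without cancellation, we also get $\st{\cdot}\le\|\cdot\|_\pi$. Thus $K_\pi\subset B_{st}(2)$, and
\begin{equation}\label{omega}
n!\,2^n\omega\ge\Delta\,\nu(\pi).
\end{equation}
Let $L=\ker\pi\ne0$, and let $\mu$ be the covering radius of the lattice $L$ in $L\otimes\R$, for the norm $|\cdot|_2$. We bound the gap from above, and $\nu(\pi)$ from below, in terms of $\mu$.

\smallskip
{\em The gap.} By Proposition \ref{approx}, any $\gamma$ can be written as $\gamma_0+\eta$, where $|\gamma_0|\le\st\gamma+2n$ and $\eta\in\Gamma$ is a combination of $n$ elements of $S$ with coefficients in $[0,1)$. By Lemma \ref{finite} there is a sum $\delta$ of at most $\Delta/2$ elements of $S$ with $\eta-\delta\in\Lambda$. In particular $|\delta|\le\Delta$.

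Each $s\in S$ has $\|s\|_\pi\le2n$, so $\|\eta-\delta\|_\pi\le2n(n+\Delta/2)\le3n^2\Delta$. By (\ref{eucl}), $\eta-\delta$ has a real preimage $h'$ with $|h'|_2\le2qn^2\Delta$. It also has integral preimages, and these form a coset of $L$. So it has an integral preimage $h$ with $|h-h'|_2\le\mu$. Hence $|\eta-\delta|\le3\sqrt m\,|h|_2\le3nq(2qn^2\Delta+\mu)$, and altogether
\begin{equation}\label{gapmu}
\gap\le2n+\Delta+3nq(2qn^2\Delta+\mu)\le9q^2n^3\,\Delta\,(1+\mu).
\end{equation}

\smallskip
{\em The volume.} Banaszczyk's transference theorem \cite{Ban} states that, for a Euclidean lattice of rank $l$, the covering radius times the length of a shortest nonzero dual vector is at most $l/2$. So a shortest nonzero $\xi\in L^*\subset L\otimes\R$ satisfies $|\xi|_2\le m/(2\mu)$. Being primitive, it satisfies $\langle\xi,L\rangle=\Z$.

Let $L'=L\cap\xi^\perp$, and let $\tilde\pi:H\to\tilde\Lambda=H/L'$ be the quotient map. The group $\tilde\Lambda$ is an extension of $\Lambda$ by $L/L'\cong\Z$, so it is free of rank $n+1$. The $\tilde\pi(\alpha_i)$ are independent, so $\nu(\tilde\pi)\ge c\beta^{n}$ by Proposition \ref{iso}.

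The form $\langle\xi,\cdot\rangle$ descends to $\tilde\Lambda\otimes\R$, and takes the value $1$ on a generator of $L/L'$. By (\ref{eucl}), its absolute value on $K_{\tilde\pi}$ is at most $qm/(2\mu)$. Therefore the fibres of the projection $K_{\tilde\pi}\to K_\pi$ have length at most $qm/\mu$, in units of this generator. It follows that
$$c\beta^n\le\nu(\tilde\pi)\le(n+1)\,\frac{qm}\mu\,\nu(\pi)\le\frac{2q^3n^3}\mu\,\nu(\pi).$$
Since also $c\beta^n\le\nu(\pi)$, we have $c\beta^n(1+\mu)\le3q^3n^3\,\nu(\pi)$. Together with (\ref{omega}) and (\ref{gapmu}), this proves (\ref{goal}). $\Box$

\begin{rmk}\label{margulis}
Proposition \ref{iso} and (\ref{omega}) give $n!\,\omega D^n\ge2^{n-o(n)}$. More precisely, let $\gamma_1$ realize the stable systole $\sigma=\min_{\gamma\ne0}\st\gamma$; it is a primitive element. In the setting of \S\ref{upper}, apply (\ref{rs2}) to $B_{st}(2)$ and $W=\R\gamma_1$, and apply Proposition \ref{iso} to the map induced by $\pi$ onto its image in $\Gamma/\Z\gamma_1$. This gives $n!\,2^n\omega\ge(4/\sigma)\,c\beta^{n-1}$, and so by scaling
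$$\sigma\ge\frac{2^{n-o(n)}}{n!\,\omega\,D^{n-1}}.$$
The lower bound in the Abelian Margulis' Lemma of \cite{CS} has numerator $2$. It is stated there to be optimal, but we see that for large $n$ it is not, when $D$ is the diameter of the quotient. The exponent above is the right one. For $n\ge3$, the homology covering of a bouquet of one circle of length $\sigma\le D$ and $n-1$ circles of length $D$ has $n!\,\omega D^{n-1}\sigma=2^n$.
\end{rmk}

\section{Examples}

Each of the two terms of (\ref{new}) is accounted for by a family of periodic graphs.

\begin{exmp}\label{ex1}{\em One long relation.}

\noindent For $k\ge1$, let $u=(2k-1,2k,\dots,2k)\in\Z^{n+1}$. This vector is primitive, so $\Gamma=\Z^{n+1}/\Z u\cong\Z^n$. Let $X$ be the corresponding covering of a bouquet of $n+1$ circles of length $1$, with $x_0$ a vertex. For the class $\gamma$ of $x\in\Z^{n+1}$ we have
$$|\gamma|=\min_{t\in\Z}\|x-tu\|_1,\qquad\st\gamma=\min_{t\in\R}\|x-tu\|_1.$$
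Then:

\noindent(i) $\rho=1/2$ and $D=1$;

\noindent(ii) $v\le2k(n+1)/\kappa_n$;

\noindent(iii) $\gap\ge(n+1)k-3/2$.

\noindent To see (ii), note that $B_{st}(1)$ is the convex hull of the vectors $\pm\bar e_0,\dots,\pm\bar e_n$, the images of the standard basis and their opposites. Apply Lemma \ref{volume} with $b_i=\bar e_i$, $x=\bar e_0$ and $\Delta=2k-1$. It gives $v=\E|(2k-1)\epsilon_0+2k\sum_{i\ge1}\epsilon_i|$, and (ii) follows by monotonicity and (\ref{walk}).

For (iii), take $x=(k,\dots,k)$. The convex function $\|x-tu\|_1$ takes the values $(n+1)k$, $\frac12$ and $(n+1)k-1$ at $t=0,\frac12,1$. So $|\gamma|=(n+1)k-1$, while $\st\gamma\le\frac12$.
\end{exmp}

\begin{exmp}\label{ex2}{\em A gap proportional to the rank, with bounded volume.}

\noindent Let $0<t<1$, and let $p$ be an integer so large that $\lambda=t-(1-t)/p>0$. Let $e_1,\dots,e_n$ be the standard basis of $\Gamma=\Z^n$. For $j<n$, let $Z_j$ be an oriented cycle of $p+1$ edges of length $t$, one labelled $e_j$ and the others labelled $e_n$. Let $Z_n$ be a single loop of length $t$, labelled $e_n$. Join every vertex of every $Z_j$ to a common vertex $o$ by a spoke of length $(1-t)/2$, labelled $0$. The labels define a $\Z^n$-covering $X$ of this graph, and we take $x_0$ above $o$. Then:

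\noindent(i) $\rho=1/2$;

\noindent(ii) $v\le1/\lambda$;

\noindent(iii) $\gap\ge n(1-t)$.

\noindent For (ii), let $N(y)=|y_1|+\dots+|y_{n-1}|+\lambda|y_n|$. We check that every simple loop has length at least $N$ of its label. The cycle $Z_j$, $j<n$, has length $(p+1)t=1+p\lambda$, and $Z_n$ has length $t\ge\lambda$. Any other simple loop consists of two spokes and $k\ge1$ consecutive edges of some $Z_j$. Its length is $1+(k-1)t$, and its label is $\pm ke_n$ or $\pm(e_j+(k-1)e_n)$. Hence $\st\cdot\ge N$, and $\omega\le2^n/(n!\,\lambda)$.

For (iii), let $\gamma=e_1+\dots+e_{n-1}+2pn\,e_n$. It is a positive combination of the labels of the $Z_j$, which gives $\st\gamma\le t\|\gamma\|_1$. A reduced loop at $o$ with label $\gamma$ crosses at least $\|\gamma\|_1$ edges of length $t$. It splits into excursions from $o$, each of which uses two spokes.

There are at least $n$ excursions. Otherwise there would be exactly one into each $Z_j$ with $j<n$, and no other. Each of these has $e_j$-coordinate $1$, hence $e_n$-coordinate at most $2p$, and the total is less than $2pn$. Therefore $|\gamma|\ge t\|\gamma\|_1+n(1-t)$.
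\end{exmp}

\medskip
\textbf{Proof of Theorem \ref{sharp}.} The upper bound is (\ref{new}). Given $v$, take $k=\lfloor\kappa_nv/(2n+2)\rfloor$. If $k\ge1$, Example \ref{ex1} gives
$$G_n(v)\ge2k(n+1)-3\ge\kappa_nv-2n-5,$$
and if $k=0$ the right-hand side is negative. For $v>1$, Example \ref{ex2} with any $t>1/v$ and $p$ large gives $G_n(v)\ge2n(1-t)$. Hence $G_n(v)\ge2n(1-1/v)$. For $v=1$ this holds too, as the standard Cayley graph of $\Z^n$ has $n!\,\omega\rho^n=1$.

If $v<3/2$, Theorem \ref{main} now shows that $2n(1-1/v)\le G_n(v)\le36n(1-1/v)$. In this range $\sqrt n(v-1)\le\frac32n(1-1/v)$, so the last assertion holds. If $v\ge3/2$, then $G_n(v)\ge2n/3$, so
\begin{equation}\label{fifteen}
G_n(v)\le\kappa_nv+2n\le G_n(v)+9n\le15\,G_n(v).
\end{equation}
In this range $\kappa_nv+2n$ is comparable to $\sqrt n(v-1)+n(1-1/v)$. $\Box$

\medskip
\textbf{End of the proof of Theorem \ref{diam}.} Let $v=n!\,\Omega D^n/2^n$, and suppose that $v\ge2$. Take any action with $n!\,\omega\rho^n\le v$, and rescale it so that $\rho=D/2$. It then has codiameter at most $D$ and $\omega\le\Omega$. By (\ref{fifteen}) and $\kappa_n\ge2$, the optimal function $c(n,D,\Omega)$ satisfies
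$$\frac{n!\,2^{-n}}{15}\,\Omega D^{n+1}\le\frac D2\,G_n(v)\le c(n,D,\Omega)\le C_n\,\Omega D^{n+1}.$$
Since $C_n\le n!\,2^{-n+o(n)}$ by \S\ref{upper}, both assertions follow. $\Box$

\end{document}
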